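\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Csf}{\mathsf C}
\newcommand{\Fsf}{\mathsf F}
\newcommand{\Lsf}{\mathsf L}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hyp}{Hyp}
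\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Complete hypergeometric decomposition of invertible pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the pencils obtained by adding one monomial to an invertible polynomial, in any dimension and with any weights. We decompose the Galois representation on the primitive cohomology into hypergeometric representations and Jacobi sum Hecke characters, with explicit twists and multiplicities. This factors the $L$-function with no prime omitted, and extends the factorization of the incomplete $L$-functions of five Delsarte K3 pencils due to Davis, Dukes, Gomes Ribeiro, Orvis, Salerno, Sturman and Whitcher. For Calabi--Yau pencils we evaluate the Euler factors outside a finite set of primes that does not depend on the parameter. For the five K3 pencils we find the finest factorization, and show that all of its factors except that of the holomorphic form are automorphic.
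\end{abstract}
\maketitle

\section{Introduction}

Igusa observed that the hypergeometric series giving the periods of the Legendre family also controls its point counts. Many families behave in this way. For the Hesse pencil $x_0^3+x_1^3+x_2^3=3\psi x_0x_1x_2$, the periods are hypergeometric in $t=\psi^{-3}$ with parameters $(\frac13,\frac23;1,1)$, and the trace of Frobenius is the finite hypergeometric sum of \cite{BCM} with the same parameters.

For K3 surfaces several hypergeometric functions are needed. There are ten Delsarte pencils of quartic surfaces. The $L$-functions of five of them were factored in \cite{DK}. The Main Theorem of \cite{DD} treats the other five, labelled $\Csf_2\Fsf_2$, $\Csf_2\Lsf_2$, $\Csf_2\Csf_2$, $\Csf_3\Fsf_1$ and $\Csf_4$, and writes each $L$-function as a product of hypergeometric and Dirichlet $L$-functions. Each pencil needs its own computation. The $L$-functions are incomplete, and the set of omitted primes varies with $\psi$.

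Less precise results are known in higher dimension. For generalized Dwork families, Katz \cite{Ka09} identified the eigensheaves of the cohomology with hypergeometric sheaves over a large cyclotomic field, up to an undetermined character. Miyatani \cite{Mi} and Kloosterman \cite{Kl} factored zeta functions of Delsarte pencils over $\F_q$ under congruence conditions on $q$. Adolphson and Sperber \cite{AS} computed the Picard--Fuchs equations. Closest to our work, Abdelraouf \cite{Ab} counted points, with no congruence condition, on Dwork hypersurfaces and on toric compactifications of hypersurfaces with $n+2$ monomials in an $n$-dimensional torus. The hypergeometric sums below are his.

In this paper we remove the restrictions in \cite{DD} on the pencil and on the primes, by determining the Galois representation itself.

Let $F_A=\sum_{i=0}^n x^{a_i}$, $n\ge2$, be an invertible polynomial with coprime weights $w_0,\dots,w_n$. By \cite{KS} it is a sum of Fermat, chain and loop polynomials. Thus $x^{a_i}=x_i^{a_{ii}}x_{\sigma(i)}$ or $x^{a_i}=x_i^{a_{ii}}$, where $\sigma$ is an injective, partially defined map of $\{0,\dots,n\}$ without fixed points. As usual we assume $a_{ii}\ge2$. Let $x^{a_{n+1}}$ be \emph{any} other monomial of the same degree. Let $\gamma\in\Z^{n+2}$ be the primitive vector with $\sum\gamma_ia_i=0$ and $d^T:=-\gamma_{n+1}>0$. Then $\sum\gamma_i=0$. With $0^0=1$, put
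\[
X_\psi=V(F_A-d^T\psi\,x^{a_{n+1}})\subset\PP(w_0,\dots,w_n),\qquad
t=\psi^{-d^T}\prod_{i=0}^n\gamma_i^{-\gamma_i}.
\]
Choose $\kappa\in\Z^{n+2}$ with $\kappa\cdot\gamma=1$, and set
\[
\Lambda=\Big\{v\in(\Q/\Z)^{n+2}:\ \sum v_ia_i=0,\ \sum v_i=0\Big\},\qquad
\Gamma=\{\delta\in\Lambda:\kappa\cdot\delta=0\}.
\]
For $v\in\Lambda$ of order $N_v$, put
\[
K_v=\Q(\zeta_{N_v}),\qquad Z(v)=\{i\le n:v_i=0\},\qquad Z_0(v)=\{i\in Z(v):\gamma_i=0\}.
\]
A \emph{matching} of a set $Z$ is a subset $P$ of the domain of $\sigma$ with $Z=P\sqcup\sigma(P)$. The empty set has one matching. Let $\mu(\delta)$ be the number of matchings of $Z_0(\delta)$. Let $\mu'(v)$ be the number of matchings $P$ of $Z(v)$ such that $x_j$ divides $x^{a_{n+1}}$ for some $j\in\sigma(P)$.

In \S\ref{S:sums} we define a hypergeometric sum $H_q(\delta\mid t)$, a Jacobi sum Hecke character $j_v$ of $K_v$, and a power residue character $\varepsilon_\delta$ of $K_\delta$ attached to $-d^T\psi$.

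\begin{mainthm}
Let $\ell$ be a prime. For each $\delta\in\Gamma$ with $\mu(\delta)>0$ there is a hypergeometric $\Ql$-sheaf $\cH_\delta$ on $\PP^1\setminus\{0,1,\infty\}$ over $K_\delta$, zero or geometrically irreducible, whose Frobenius traces are the sums $H_q(\delta\mid t)$. Write $H(\delta\mid t)$ for its stalk at $t$. For every $\psi\in\Q^\times$ with $t\ne1$ there is an isomorphism of representations of $\Gal(\Qb/\Q)$
\begin{align*}
H^{n-1}_{\rm prim}(X_{\psi,\Qb},\Ql)\simeq{}&
\bigoplus_\delta\Big(\Ind_{K_\delta}^\Q\big(H(\delta\mid t)\otimes\varepsilon_\delta\big)\big(-\tfrac12|Z_0(\delta)|\big)\Big)^{\oplus\mu(\delta)}\\
&\oplus\bigoplus_v\Big(\Ind_{K_v}^\Q(j_v)\big(1-\tfrac12|Z(v)|\big)\Big)^{\oplus\mu'(v)}.
\end{align*}
Here $\delta$ runs over one generator of each cyclic subgroup of $\Gamma$, and $v$ over one generator of each cyclic subgroup of $\{v\in\Lambda:v_{n+1}=0\}$. Consequently, with no prime omitted,
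\[
L(X_\psi,s)=\prod_\delta L\big(H(\delta\mid t)\otimes\varepsilon_\delta,\,s-\tfrac12|Z_0(\delta)|\big)^{\mu(\delta)}
\prod_v L\big(j_v,\,s+1-\tfrac12|Z(v)|\big)^{\mu'(v)}.
\]
\end{mainthm}

As in \cite{DD}, $L(X_\psi,s)$ is the $L$-function of the primitive cohomology. The Euler factor at $p$ is computed on the inertia invariants, and the identity holds factor by factor for every $\ell\ne p$.

We call the pencil \emph{Calabi--Yau} if $x^{a_{n+1}}=x_0\cdots x_n$. This covers all invertible pencils in the sense of \cite{DD}. In this case $\gamma_0,\dots,\gamma_n$ are the dual weights, which are positive, so $Z_0(\delta)=\varnothing$ and $\mu(\delta)=1$ for all $\delta$.

We prove three complements. Theorem~\ref{T:euler} evaluates the Euler factors of a Calabi--Yau pencil at all primes not dividing
\[
D=2\det(A)\prod_jw_j\prod_{\gamma_i\ne0}\gamma_i ,
\]
an integer independent of $\psi$. Theorem~\ref{T:irred} splits each $H(\delta\mid t)$ into pieces that are irreducible for general $\psi$. Theorem~\ref{T:K3} shows that every hypergeometric factor in \cite{DD}, other than that of the holomorphic form, is a product of two automorphic Artin $L$-functions, and that in general nothing splits further. We do not evaluate the Euler factors at the primes dividing $D$, and we do not address the analytic continuation of the factor of the holomorphic form.

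In \S\ref{S:pencils} we decompose the cohomology under the symmetries of the pencil. In \S\ref{S:sums} we realize the hypergeometric sums by pure sheaves over finite fields. In \S\ref{S:points} we count points by Koblitz's method \cite{Ko}, using Miyatani's idea \cite{Mi} of discarding the terms of the wrong weight. In \S\ref{S:L} we pass to number fields and prove the Main Theorem and the first two complements. The K3 pencils are treated in \S\ref{S:K3}.

\section{Invertible pencils and their symmetries}\label{S:pencils}

We let all the coefficients vary. Over $\Z[1/D\ell]$ let $T=\Gm^{n+2}$, and for $c\in T$ put
\[
F_c=\sum_{i=0}^{n+1}c_ix^{a_i},\qquad X_c=V(F_c),\qquad z=c^\gamma=\prod c_i^{\gamma_i},\qquad t=z/\gamma^\gamma,
\]
where $\gamma^\gamma=\prod\gamma_i^{\gamma_i}$. The pencil is $c=(1,\dots,1,\lambda)$ with $\lambda=-d^T\psi$. Let $T^\circ=\{t\ne1\}\subset T$ and $U=\PP^1\setminus\{0,1,\infty\}$. Throughout, $q$ is a power of a prime $p\nmid D\ell$, and $\Tr_q$ is the trace of geometric Frobenius.

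\begin{lemma}\label{L:lisse}
The groups $H^{n-1}_{\rm prim}(X_c,\Ql)$ form a lisse sheaf $\cV$ on $T^\circ$, pure of weight $n-1$, and
\[
\#X_c(\F_q)=1+q+\dots+q^{n-1}+(-1)^{n-1}\Tr_q(\cV_c).
\]
Along the pencil, $\cV$ is also lisse at $\psi=0$.
\end{lemma}

\begin{proof}
Suppose that $x\ne0$ is a critical point of $F_c$, and put $y_i=c_ix^{a_i}$. The equations $x_j\partial_jF_c=0$ say that $\sum y_ia_i=0$. Since $\det A$ is invertible, $y$ is a multiple of $\gamma$. If $y\ne0$, then $c_{n+1}\ne0$ and $t=\prod_{\gamma_i\neq0}(y_i/\gamma_i)^{\gamma_i}=1$.

Suppose that $y=0$, and let $I$ be the support of $x$. For $i\in I$, the index $j=\sigma(i)$ is defined and lies outside $I$, and
\[
0=\partial_jF_c=c_ix_i^{a_{ii}}+c_{n+1}\partial_jx^{a_{n+1}}.
\]
So $x^{a_{n+1}}$ is $x_j$ times a monomial in the variables of $I$. This determines $j$, hence $i$. Thus $I=\{i\}$, and comparing degrees gives $a_{n+1}=a_i$, which was excluded.

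It follows that on the chart $x_j\ne0$ the family is the quotient of the smooth slice $x_j=1$ by the $w_j$-th roots of unity. With $\Ql$-coefficients it is therefore locally acyclic, and its fibres satisfy Poincar\'e duality. Lisseness follows from properness, purity from \cite{De}, and the count from the weak Lefschetz theorem.
\end{proof}

We have $\Lambda=\Gamma\oplus(\Q/\Z)\gamma$. The group $\{v\in\Lambda:v_{n+1}=0\}$ has order dividing $\det A$ and surjects onto $\Lambda/(\Q/\Z)\gamma\simeq\Gamma$. In particular $\Gamma$ is finite.

Fix embeddings of $\Qb$ in $\mathbb C$ and $\Ql$, and a prime of $\Qb$ above $p$. For $\theta\in\Q/\Z$ with $(q-1)\theta=0$, let $\chi_\theta$ be the $(q-1)\theta$-th power of the Teichm\"uller character of $\F_q^\times$. Let $\cL_\theta$ be the Kummer sheaf on $\Gm$ with trace function $\chi_\theta$. For a vector $v$ we put $\chi_v(c)=\prod\chi_{v_i}(c_i)$ and define $\cL_v$ on $T$ likewise. It is defined over $R_v=\Z[\zeta_{N_v},1/D\ell]$.

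\begin{lemma}\label{L:eigen}
There are lisse sheaves $\cW_\delta$ on $U$ over $R_\delta$ such that
\[
\cV=\bigoplus_{\delta\in\Gamma}\cL_\delta^{-1}\otimes t^*\cW_\delta .
\]
The Galois group permutes the summands through the action of the cyclotomic character on $\Gamma$. In particular,
$\Tr_q(\cV_c)=\sum_{(q-1)\delta=0}\chi_\delta(c)^{-1}\Tr_q(\cW_{\delta,t})$.
\end{lemma}

\begin{proof}
Let $T_1=\{c^\gamma=1\}$. Writing $c=c'z^\kappa$ identifies $T^\circ$ with $T_1\times U$, and $\cL_\delta$ comes from the first factor because $\kappa\cdot\delta=0$. Let $\widetilde T$ be the quotient of $\Gm^{n+1}\times\Gm$ by the cocharacter $(w,-\deg F_A)$. Rescaling the variables and the equation defines an isogeny
\[
\Phi:\widetilde T\to T_1,\qquad (x,y)\mapsto(yx^{a_i})_i .
\]
Its kernel $G$ is the group of diagonal symmetries of the pencil. A Kummer sheaf $\cL_v$ is trivial on $\widetilde T$ exactly when $v\in\Lambda$, and on $T_1$ exactly when $v\in(\Q/\Z)\gamma$. So $\Gamma$ is the character group of $G$, and $\Phi_*\Ql=\bigoplus_\delta\cL_\delta^{-1}$. The family becomes constant along $\widetilde T$, whence
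$\cV=(\Phi_*\Ql\boxtimes\cV|_{1\times U})^G$. We take for the $\cW_\delta$ the eigensheaves of $G$ on $\cV|_{1\times U}$.
\end{proof}

\section{Hypergeometric sums over finite fields}\label{S:sums}

Fix a nontrivial additive character $\Theta$ of $\F_p$, extend it to $\F_q$ by the trace, and let $g(\theta)=\sum_{y\ne0}\chi_\theta(y)\Theta(y)$. For $v\in\Lambda$ with $(q-1)v=0$, put
\[
j_q(v)=\prod_{i=0}^{n+1}\big(-g(v_i)\big).
\]
Its weight is the number of nonzero entries of $v$, and $j_{q^r}(v)=j_q(v)^r$ by the Hasse--Davenport relation. Evaluating it on the residue fields of $K_v$ defines the algebraic Hecke character $j_v$ \cite{We}. In the same way, $\chi_{\delta_{n+1}}(\lambda)^{-1}$ defines the character $\varepsilon_\delta$ of finite order.

Let $n_+(v)$ be the number of $i$ with $v_i=0$ and $\gamma_i>0$, and $n_-(v)$ the number with $v_i=0$ and $\gamma_i<0$. Put
\[
m(v)=\min\big(n_+(v),n_-(v)\big),\qquad \nu(v)=n_+(v)-n_-(v),\qquad B_q(v)=q^{m(v)-1}j_q(v).
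\]
For $\delta\in\Gamma$ with $(q-1)\delta=0$ and $t\in\F_q^\times$, define
\begin{equation}\label{E:H}
H_q(\delta\mid t)=\frac1{1-q}\sum_{(q-1)\theta=0}B_q(\delta+\theta\gamma)\,\chi_\theta(z)^{-1},\qquad z=\gamma^\gamma t .
\end{equation}
This is $B_q(\delta)\,F_q(\gamma,N_\delta\delta,N_\delta\mid t)$, where $F_q$ is the sum attached to a gamma triple in \cite{Ab,DD}. Its parameters are multisets $\alpha_\delta,\beta_\delta$ in $\Q/\Z$. An element $\theta$ occurs $|\nu(\delta+\theta\gamma)|$ times, in $\beta_\delta$ if $\nu(\delta+\theta\gamma)>0$ and in $\alpha_\delta$ otherwise. The two multisets have the same size $r_\delta$, since $\sum\gamma_i=0$.

Let $H^*_q(\delta\mid t)$ be the sum \eqref{E:H} with $q^{-1}j_q$ in place of $B_q$. Point counts produce $H^*_q$, and we must compare it with $H_q$. We use the following results of Katz \cite[8.4.2, 8.4.7, 8.9.1]{Ka90}.

\begin{theorem}[Katz]\label{T:katz}
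Let $\alpha,\beta$ be multisets of equal size in $\Q/\Z$, with elements of order prime to $p$. On $\Gm$ over $\overline\F_p$, attach $(\cL_\Theta\otimes\cL_{-\theta})[1]$ to each $\theta\in\beta$ and ${\rm inv}^*(\cL_{\overline\Theta}\otimes\cL_\theta)[1]$ to each $\theta\in\alpha$. Their multiplicative $!$-convolution $\Hyp(\alpha,\beta)$ is perverse.
\begin{enumerate}
\item[(a)] If $\alpha,\beta$ are disjoint, then $\Hyp(\alpha,\beta)$ is irreducible. If they are empty, it is supported at $1$. Otherwise it is the middle extension of a tame lisse sheaf of rank $|\alpha|$ on $U$. The local monodromy at $1$ is a pseudoreflection. At $0$ (resp.\ $\infty$) its characters are the $\cL_{-\theta}$ with $\theta\in\beta$ (resp.\ $\alpha$), with one Jordan block for each distinct character.
\item[(b)] If $\theta$ lies in both $\alpha$ and $\beta$, there is an exact sequence
\[
0\to\cL_{-\theta}[1]\to\Hyp(\alpha,\beta)\to\Hyp(\alpha\setminus\{\theta\},\beta\setminus\{\theta\})\to0 .
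\]
\item[(c)] For $k$ prime to $p$, the direct image of $(\cL_\Theta\otimes\cL_\eta)[1]$ under $y\mapsto y^k$ is the translate by $k^k$ of the convolution of the factors attached to the solutions of $k\theta+\eta=0$. These are taken in $\beta$ if $k>0$ and in $\alpha$ if $k<0$.
\end{enumerate}
\end{theorem}

\begin{prop}\label{P:sheaf}
Let $(q-1)\delta=0$. There is a lisse sheaf $\cH_{\delta,q}$ of rank $r_\delta$ on $U$ over $\F_q$ with the following properties, over $\F_q$ and over all its finite extensions.
\begin{enumerate}
\item[(a)] It is pure of weight $n-1-|Z_0(\delta)|$, and its trace function is $H_q(\delta\mid t)$.
\item[(b)] $H^*_q(\delta\mid t)-H_q(\delta\mid t)$ is the trace function of a lisse sheaf of weights less than $n-1-|Z_0(\delta)|$.
\item[(c)] If $r_\delta>0$, it is geometrically the irreducible sheaf of Theorem~\ref{T:katz}(a) with parameters $\alpha_\delta,\beta_\delta$. The trace on its inertia invariants at $1$ is $H_q(\delta\mid1)$.
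\item[(d)] Let $(q-1)\theta=0$ and $\theta\in\beta_\delta$ (resp.\ $\alpha_\delta$). Frobenius acts by $B_q(\delta+\theta\gamma)$ on the line of inertia invariants of $\cH_{\delta,q}\otimes\cL_\theta(z)$ at $0$ (resp.\ $\infty$).
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi:\Gm^{n+2}\to\Gm$ be the map $y\mapsto z=y^\gamma$, and put
\[
\mathcal P=R\pi_!\Big(\cL_\Theta\big(\textstyle\sum y_i\big)\otimes\cL_\delta(y)\Big)[n+2].
\]
Write $H^i_\theta(-)$ for $H^i_c(\mathbb G_{m,\overline\F_p},-\otimes\cL_\theta)$. By the K\"unneth formula, $H^*_\theta(\mathcal P)$ is a line in degree $0$, with Frobenius eigenvalue $j=j_q(\delta+\theta\gamma)$. By the trace formula and Fourier inversion, $\mathcal P(1)[-1]$ has trace function $H^*_q(\delta\mid t)$.

Up to a constant twist, $\mathcal P$ is the convolution of the direct images of $(\cL_\Theta\otimes\cL_{\delta_i})[1]$ under $y\mapsto y^{\gamma_i}$, for $\gamma_i\ne0$. Theorem~\ref{T:katz} therefore gives a geometric exact sequence of perverse sheaves
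\[
0\to\mathcal K[1]\to\mathcal P\to\mathcal Q\to0 .
\]
Here $\mathcal Q$ is $\Hyp(\alpha_\delta,\beta_\delta)$ in the coordinate $t$, and $\mathcal K$ is a successive extension of Kummer sheaves in which $\cL_{-\theta}$ occurs $m=m(\delta+\theta\gamma)$ times. The subobject $\mathcal K[1]$ is the largest one with only Kummer constituents, so the sequence is defined over $\F_q$. We put $\cH_{\delta,q}=\mathcal Q(1)[-1]|_U$.

Perverse sheaves on an affine curve have no compactly supported cohomology in negative degree. So we have an exact sequence
\[
0\to H^1_\theta(\mathcal K)\to H^0_\theta(\mathcal P)\to H^0_\theta(\mathcal Q)\to H^2_\theta(\mathcal K)\to0,
\]
and $H^i_\theta(\mathcal Q)=0$ for $i\ne0$. We claim that $H^0_\theta(\mathcal Q)$ is a line with eigenvalue $q^mj$.

If $m=0$, the outer terms vanish and the claim is clear. Let $m>0$, and let $\mathcal N$ be the unipotent part of $\mathcal K\otimes\cL_\theta$, which has rank $m$. The first term of the sequence is the space of geometric invariants of $\mathcal N$. The last is the space of coinvariants, twisted by $(-1)$. The invariants inject into a line, so $\mathcal N$ is a single Jordan block and Frobenius acts on its invariants by $j$. The logarithm of monodromy is a map $\mathcal N(1)\to\mathcal N$, so the eigenvalues on the graded pieces of $\mathcal N$ are $j,qj,\dots,q^{m-1}j$. Hence $H^0_\theta(\mathcal Q)\simeq H^2_\theta(\mathcal K)$ has eigenvalue $q^mj$, as claimed.

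By Fourier inversion, $\mathcal Q(1)[-1]$ has trace $H_q(\delta\mid t)$ at every $t\in\F_q^\times$. Being mixed and irreducible, $\mathcal Q$ is pure. Its weight is that of $H^0_\theta(\mathcal Q)$ for general $\theta$, namely $n+2-|Z_0(\delta)|$. This proves (a) and (c).

The number $j$ has weight at most $n+2-2m-|Z_0(\delta)|$. So $\mathcal N(1)$ has weights at most $n-2-|Z_0(\delta)|$. Applying this to all $\theta$ over a large enough field proves (b). Finally, the inertia invariants in (d) inject into the line $H^0_\theta(\mathcal Q)(1)$, because $\cH_{\delta,q}\otimes\cL_\theta$ has no global sections.
\end{proof}

\section{Number of points}\label{S:points}

With Lemmas~\ref{L:lisse} and~\ref{L:eigen}, the next result gives $\#X_\psi(\F_q)$ with no congruence condition on $q$.

\begin{prop}\label{P:count}
Let $(q-1)\delta=0$ and $t\in U(\F_q)$. Then
\[
\Tr_q(\cW_{\delta,t})=\mu(\delta)\,q^{|Z_0(\delta)|/2}H_q(\delta\mid t)
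+\sum_v\mu'(v)\,q^{|Z(v)|/2-1}j_q(v)\,\chi_\theta(z)^{-1},
\]
where the sum is over the $v=\delta+\theta\gamma$ with $(q-1)\theta=0$ and $v_{n+1}=0$.
\end{prop}

\begin{proof}
\emph{Step 1: expansion in Gauss sums.} Each point of $X_c(\F_q)$ lies below exactly $q-1$ nonzero rational points of the affine cone. Lemma~\ref{L:lisse} therefore gives
\[
\Tr_q(\cV_c)=\frac{(-1)^{n-1}}{q(q-1)}\sum_{y\in\F_q^\times}\ \sum_{x\in\F_q^{n+1}}\Theta\big(yF_c(x)\big).
\]
Sort the points $x$ by their support $I\subset\{0,\dots,n\}$. Let $E=E(I)$ be the set of $i\le n+1$ such that $x^{a_i}$ involves only variables in $I$. For $i\in E$, expand $\Theta(yc_ix^{a_i})$ by the formula $\Theta(u)=\frac1{q-1}\sum_\theta g(\theta)\chi_\theta(u)^{-1}$, and then sum over $x$ and $y$. The contribution of $I$ is
\[
(-1)^{n-1+|E|}\,q^{-1}(q-1)^{|I|-|E|}\sum_{\substack{v\in\Lambda,\ (q-1)v=0\\ \supp v\subset E}}j_q(v)\chi_v(c)^{-1}.
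\]
The characters $\chi_\delta$ are distinct on $T_1(\F_q)$. Comparing with Lemma~\ref{L:eigen}, we obtain $\Tr_q(\cW_{\delta,t})=\sum_IS_I$, where
\[
S_I=(-1)^{n-1+|E|}\,q^{-1}(q-1)^{|I|-|E|}\sum_{\substack{(q-1)\theta=0\\ \supp(\delta+\theta\gamma)\subset E}}j_q(\delta+\theta\gamma)\chi_\theta(z)^{-1}.
\]

\emph{Step 2: weights.} We show that each $S_I$, over all finite extensions of $\F_q$, is the trace function of a virtual lisse sheaf on $U$, and we find its part of weight $n-1$. Let $P$ be the set of $i\in I$ such that $\sigma(i)$ is defined and lies outside $I$. Then $E\cap\{0,\dots,n\}=I\setminus P$. Since $\sigma$ is injective,
\[
f=n+1-|I|-|P|\ge0 ,
\]
with equality exactly when $\sigma(P)$ is the complement of $I$. The map $I\mapsto P$ is a bijection from the sets $I$ with $f=0$ to the subsets $P$ of the domain of $\sigma$ with $P\cap\sigma(P)=\varnothing$.

If $\supp\gamma\not\subset E$, then $\theta$ is confined to a finite set that does not depend on the field. The sum over $\theta$ is then the trace function of a direct sum of sheaves, one for each Frobenius orbit, induced from Kummer sheaves twisted by $j_q(\delta+\theta\gamma)$. The weight of such a summand is $|\supp(\delta+\theta\gamma)|\le|E|$. There are three cases.

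(i) Suppose $n+1\notin E$. The factor in front of the sum is $(-1)^fq^{-1}(q-1)^{|P|}$, so the weights are at most $-2+2|P|+|I|-|P|=n-1-f$. Weight $n-1$ requires $f=0$ and $\supp v=E$, where $v=\delta+\theta\gamma$. This says that $v_{n+1}=0$ and that $P$ is a matching of $Z(v)$. The condition $n+1\notin E$ says that this matching is counted by $\mu'(v)$. Each such pair $(v,P)$ contributes $q^{|P|-1}j_q(v)\chi_\theta(z)^{-1}$.

(ii) Suppose $n+1\in E$ and $\supp\gamma\not\subset E$. The $a_i$ with $i\in E$ are linearly independent, so $|I|-|E|=|P|-1\ge0$. The weights are at most $-2+2(|P|-1)+|E|=n-2-f$. There is no contribution.

(iii) Suppose $\supp\gamma\subset E$. Then $S_I=0$ unless $\supp\delta\subset E$, in which case
\[
S_I=(-1)^f(q-1)^{|P|}H^*_q(\delta\mid t).
\]
The complement of $E$ has $2|P|+f$ elements and lies in $Z_0(\delta)$. By Proposition~\ref{P:sheaf}, the weights are at most $2|P|+n-1-|Z_0(\delta)|\le n-1-f$. Weight $n-1$ requires that $f=0$ and that $P$ be a matching of $Z_0(\delta)$. The contribution is then $q^{|P|}H_q(\delta\mid t)$. Conversely, every matching of $Z_0(\delta)$ gives a set $I$ that falls under this case. Indeed $a_{n+1}$ is then a linear combination of the $a_i$ with $i\in I\setminus P$, so $n+1\in E$.

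\emph{Step 3: conclusion.} By the Chebotarev density theorem, a virtual lisse sheaf is determined by its trace functions. Since $\cW_\delta$ is pure of weight $n-1$, its class is the sum of the parts of weight $n-1$ found above.
\end{proof}

\begin{remark}
A chain has at most one matching, and a loop of even length has two. These are the multiplicities familiar from the Milnor ring of an invertible polynomial \cite{Kr}.
\end{remark}

\section{L-series}\label{S:L}

\subsection{Proof of the Main Theorem}

Point counts determine only semisimplifications, and passing to the semisimplification can change the Euler factor at a ramified prime. The next lemma removes this difficulty.

\begin{lemma}\label{L:sen}
Let $K$ be a number field and $W$ a continuous $\Ql$-representation of $\Gal(\Qb/K)$ that is Hodge--Tate at the primes above $\ell$. If the semisimplification of $W$ is trivial, then $W$ is trivial.
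\end{lemma}

\begin{proof}
Otherwise $W$ has a two-dimensional subquotient given by a nonzero homomorphism from $\Gal(\Qb/K)$ to $\Ql$. By local class field theory this homomorphism is unramified away from $\ell$. By Sen's theorem \cite{Sen}, inertia acts through a finite group on a Hodge--Tate representation whose weights are all zero, so it is also unramified above $\ell$. It therefore factors through the class group and vanishes.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $\delta\in\Gamma$. Over a residue field $\F_q$ of $R_\delta$, the sheaf $\cW_\delta$ is pure, hence geometrically semisimple \cite[3.4.1]{De}. By Propositions~\ref{P:sheaf} and~\ref{P:count}, its geometric isotypic components are
\[
\cM_\delta\simeq\cH_{\delta,q}^{\oplus\mu(\delta)}\qquad\text{and}\qquad
\cM'_v\simeq\cL_{-\theta}^{\oplus\mu'(v)}\quad(v=\delta+\theta\gamma,\ v_{n+1}=0).
\]

A lisse sheaf on $U$ over $R_\delta$ is tame along $0,1,\infty$. Its geometric monodromy group, together with its local monodromies, is the same on the generic fibre and on every closed fibre \cite[XIII, \S2]{SGA1}, \cite[\S8.17]{Ka90}. So the same decomposition holds over $\Qb$. If $\cM_\delta$ is nonzero, it is the only component ramified at $1$, and so it is defined over $K_\delta$. The components $\cM'_v$ are permuted like the $\cL_{-\theta}$, so $\cM'_v$ is defined over $K_v$. These subsheaves extend to lisse subsheaves over $R_\delta$ and $R_v$.

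Let $\cM$ be one of these components, $K$ its field and $\mu>0$ its multiplicity. By Proposition~\ref{P:count}, the semisimplification of $\cM$ over a residue field is $\mathcal G_q^{\oplus\mu}$. Here $\mathcal G_q$ is geometrically irreducible, with trace function
\[
q^{|Z_0(\delta)|/2}H_q(\delta\mid t)\qquad\text{or}\qquad q^{|Z(v)|/2-1}j_q(v)\chi_\theta(z)^{-1}.
\]
Thus over $\F_q$ the sheaf $\cM$ is $\mathcal G_q$ tensored with a space on which Frobenius acts unipotently.

Let $W$ be the algebra of geometric endomorphisms of $\cM$. It is a $\mu\times\mu$ matrix algebra with an action of $\Gal(\Qb/K)$, and almost all Frobenius elements act unipotently on it. Its semisimplification is therefore trivial. It embeds in ${\rm End}(\cV_c)$ for a rational point $c\in1\times U$. By Poincar\'e duality, $\cV_c$ embeds in the cohomology of a resolution of $X_c$, so $W$ is Hodge--Tate \cite{Fa}. By Lemma~\ref{L:sen}, every geometric endomorphism of $\cM$ is defined over $K$.

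Hence $\cM\simeq\mathcal G^{\oplus\mu}$ over $K$, where $\mathcal G$ is geometrically irreducible and has the same traces as the $\mathcal G_q$. For $\cM=\cM_\delta$ we put $\cH_\delta=\mathcal G(\frac12|Z_0(\delta)|)$. This sheaf is lisse over $R_\delta$ and reduces to $\cH_{\delta,q}$. If $r_\delta=0$ we put $\cH_\delta=0$.

Substituting in Lemma~\ref{L:eigen} gives a decomposition of $\cV$ indexed by the $\delta$ and the $v$. The Galois group permutes the summands through the cyclotomic character, with stabilizers $\Gal(\Qb/K_\delta)$ and $\Gal(\Qb/K_v)$. So the sum over each orbit is an induced representation. At $c=(1,\dots,1,\lambda)$ we have $\chi_\delta(c)^{-1}=\varepsilon_\delta$, and $\chi_\delta(c)\chi_\theta(z)=\chi_v(c)=1$ when $v_{n+1}=0$. This gives the stated isomorphism. The factorization follows because Euler factors are multiplicative in direct sums and invariant under induction.
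\end{proof}

\subsection{The omitted Euler factors}

\begin{theorem}\label{T:euler}
Suppose that no $\gamma_i$ vanishes, as is the case for Calabi--Yau pencils, and let $r_\delta>0$. Let $\mathfrak p\nmid D\ell$ be a prime of $K_\delta$ above $p$, and write $\lambda=p^k\lambda_0$ with $\lambda_0$ a $p$-adic unit. For $q$ a power of the norm of $\mathfrak p$, let $a_q$ be the trace of the $q$-Frobenius on the inertia invariants of $H(\delta\mid t)\otimes\varepsilon_\delta$ at $\mathfrak p$.
\begin{enumerate}
\item[(a)] If $k\ne0$, then
\[
a_q=\sum_vB_q(v)\,\chi_{v_{n+1}}(\lambda_0)^{-1},
\]
summed over the $v=\delta+\theta\gamma$ with $(q-1)\theta=0$, $k\,\nu(v)<0$ and $kv_{n+1}=0$.
\item[(b)] If $k=0$, then $a_q=\chi_{\delta_{n+1}}(\lambda)^{-1}\big(H_q(\delta\mid t)+\eta_q\big)$. Here $\eta_q=0$ unless $n$ is odd and $\ord_p(t-1)$ is positive and even. In that case, if $t_1$ is the unit part of $t-1$,
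\[
\eta_q=q^{(n-1)/2}\,\chi_\delta(\gamma)\,\chi_{1/2}\big((-1)^{(n-1)/2}\,2\gamma_0\cdots\gamma_{n+1}t_1\big).
\]
\end{enumerate}
\end{theorem}

Recipes of this kind for hypergeometric motives are described in \cite{RRV}, and rank two is studied in \cite{GPR}.

\begin{proof}
If $t$ and $t-1$ are units, this is Proposition~\ref{P:sheaf}(a). Otherwise one of $\tau=t$, $1/t$, $t-1$ has valuation $b>0$. Let $\mathcal O$ be the completion of $R_\delta$ at $\mathfrak p$. By Abhyankar's lemma, the fundamental group of $\mathcal O[[\tau]][1/\tau]$ is the tame fundamental group of $\F_{\mathfrak p}((\tau))$. So the restriction of $\cH_\delta$ to this ring can be computed in characteristic $p$. At our point, a generator of tame inertia acts as $h^b$, where $h$ is the local monodromy at $\tau=0$. A unipotent matrix has the same fixed vectors as its nonzero powers. Hence the invariants we seek are the sum of those eigenspaces of $h$ that become unramified after specializing and twisting by $\varepsilon_\delta$.

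(a) If $k<0$, then $\tau=t$, and there is one eigenline for each $v=\delta+\theta\gamma$ with $\nu(v)>0$. If $k>0$, then $\tau=1/t$, and there is one for each $v$ with $\nu(v)<0$. Frobenius preserves exactly the lines with $(q-1)\theta=0$. By Proposition~\ref{P:sheaf}(d), such a line is $\cL_\theta(z)^{-1}$ twisted by the unramified character with value $B_q(v)$. Since $z=\lambda^{-d^T}$, the product of $\cL_\theta(z)^{-1}$ and $\varepsilon_\delta$ is $\cL_{v_{n+1}}(\lambda)^{-1}$. This character is unramified exactly when $kv_{n+1}=0$, and its value is then $\chi_{v_{n+1}}(\lambda_0)^{-1}$.

(b) Now $\tau=t-1$ and $h$ is a pseudoreflection. Modulo $\Z$, the sum of $\beta_\delta$ minus the sum of $\alpha_\delta$ is
\[
\sum_i\Big(\frac{\gamma_i-1}2-\delta_i\Big)\equiv\frac n2 .
\]
So $\det h=(-1)^n$. The fixed space of $h$ contributes $H_q(\delta\mid1)$, by Proposition~\ref{P:sheaf}(c). There is a second eigenspace only if $n$ is odd. Its eigenvalue is $-1$, and it becomes unramified exactly when $b$ is even.

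To compute it, take $c'\in T_1(\F_q)$ and consider the family $c=c'z^\kappa$ over $\F_q[[t-1]]$. By the proof of Lemma~\ref{L:lisse}, the critical points at $t=1$ are the points of the torus where $(c_ix^{a_i})_i$ is proportional to $\gamma$. They form a fibre of $\Phi$, so the number of rational ones is
\[
\sum_{(q-1)\delta=0}\chi_\delta(\gamma)\chi_\delta(c')^{-1}.
\]
Near such a point, use the projective coordinates $c_ix^{a_i}=\gamma_i(1+\xi_i)$. The equations become $\sum\gamma_i\xi_i=0$ and $\prod(1+\xi_i)^{\gamma_i}=t$, that is,
\[
\sum\gamma_i\xi_i^2+(\text{higher terms})=-2(t-1).
\]
The quadratic form lives on $\mathbf1^\perp/\mathbf1$, where $\mathbf1=(1,\dots,1)$ is isotropic. It has rank $n$ and discriminant $-\gamma_0\cdots\gamma_{n+1}$.

By Picard--Lefschetz theory \cite[XV]{SGA7}, the $(-1)$-eigenspace of $h$ on $\cV$ is the sum, over the critical points, of the middle cohomology of this affine quadric. That cohomology is $\Ql(\frac{1-n}2)$ twisted by the quadratic character of $(-1)^{(n-1)/2}\,2\gamma_0\cdots\gamma_{n+1}(t-1)$. Taking the coefficient of $\chi_\delta(c')^{-1}$ in the trace gives $\eta_q$.
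\end{proof}

\subsection{Irreducibility of the factors}

Let $\mu(\delta)>0$ and $r_\delta>0$. Let $e$ be the number of $\theta\in\frac1{d^T}\Z/\Z$ such that translation by $\theta$ preserves both $\alpha_\delta$ and $\beta_\delta$. Then $e$ divides $d^T$, so the algebra $K_\delta[u]/(u^e-t)$ does not depend on $\psi$.

\begin{theorem}\label{T:irred}
\begin{enumerate}
\item[(a)] The sheaf $\cH_\delta$ is the direct image under $u\mapsto u^e$ of a hypergeometric sheaf $\cH'_\delta$ of rank $r_\delta/e$ over $K_\delta$. Thus $L(H(\delta\mid t)\otimes\varepsilon_\delta,s)$ is the product of the $L$-functions of the representations $\cH'_{\delta,u}\otimes\varepsilon_\delta$ over the fields composing $K_\delta[u]/(u^e-t)$.
\item[(b)] For $\psi$ outside a thin subset of $\Q$, these representations are absolutely irreducible.
\item[(c)] If $\cH_\delta$ has infinite geometric monodromy, then for all but finitely many $\psi\in\Q$ they are irreducible on every open subgroup of the Galois group. For a Calabi--Yau pencil this applies to $\delta=0$, and then $e=1$.
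\end{enumerate}
\end{theorem}

\begin{proof}
(a) An irreducible hypergeometric local system is determined by its parameters \cite[Theorem 3.5]{BH}. So exactly $e$ characters of the cyclic cover $\psi\mapsto t$ fix $\cH_\delta$ under geometric twisting. By Clifford theory, the pullback of $\cH_\delta$ under $t=u^e$ is geometrically a sum of $e$ distinct irreducible sheaves. They are permuted simply transitively by the deck group, and they remain irreducible on the $\psi$-line.

The pseudoreflection at $u=1$ acts nontrivially on exactly one of them, say $\cH'_\delta$. This one is therefore defined over $K_\delta$, and it is unramified at the other $e$-th roots of unity. Hence it is hypergeometric. Its direct image maps onto $\cH_\delta$ by adjunction, and the ranks agree.

(b) The pullback of $\cH'_\delta\otimes\varepsilon_\delta$ to the $\psi$-line is geometrically irreducible. The claim follows from Hilbert's irreducibility theorem for $\ell$-adic representations \cite[\S10.6]{Se}.

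(c) Let $V$ be a stalk of this pullback, and $M$ the Zariski closure of its geometric monodromy group. The pullback is a summand of a twist of $\cV$, so it is lisse at $\psi=0$. Thus $M$ is generated by pseudoreflections. Its identity component $M^0$ is semisimple \cite[1.3.9]{De}, and is nontrivial by assumption.

We claim that $M^0$ is irreducible on $V$. Its isotypic components are permuted transitively by $M$, and each has dimension at least $2$. A pseudoreflection fixes a nonzero vector in each component, so it preserves each one. Hence there is only one, and $V=V_1\otimes V_2$ with $V_1$ irreducible under $M^0$ and $\dim V_1\ge2$. Every element of $M$ has the form $g_1\otimes g_2$. If it is a pseudoreflection, it fixes a nonzero vector of $V_1\otimes y$ for every nonzero $y\in V_2$. So $g_2$ is scalar, and the rank of $g_1\otimes g_2-1$ is divisible by $\dim V_2$. Thus $\dim V_2=1$, which proves the claim.

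Cadoret and Tamagawa \cite{CT} proved the following. If the geometric monodromy group of a lisse $\Q_\ell$-sheaf on a curve over a number field has perfect Lie algebra, then the Galois image is open in the arithmetic monodromy group at all but finitely many rational points. This applies to the primitive $\Q_\ell$-cohomology of the pencil, since the Lie algebra in question is semisimple. At such a point, the Zariski closure of any open subgroup of the Galois image on $V$ contains $M^0$.

Finally, let the pencil be Calabi--Yau and $\delta=0$. Then $0$ occurs $n\ge2$ times in $\beta_0$, so the monodromy at $t=0$ has infinite order. Every other element of $\frac1{d^T}\Z/\Z$ occurs fewer times, because $\gamma$ is primitive. Hence $e=1$.
\end{proof}

\section{Delsarte K3 surfaces}\label{S:K3}

The five pencils of \cite{DD} are listed in Table~\ref{T:pencils}. The $v$ with $\mu'(v)>0$ are either $0$ or have exactly two nonzero entries $\theta,-\theta$, in which case $j_q(v)=\chi_\theta(-1)q$. The product of the corresponding factors is the function in the last column, evaluated at $s-1$.

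\begin{table}[ht]
\centering\small
\caption{The five pencils}\label{T:pencils}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Label & $F_A$ & $\gamma$ & $|\Gamma|$ & $r_0$ & Hecke factors\\ \hline
$\Csf_2\Fsf_2$ & $x_0^3x_1+x_1^4+x_2^4+x_3^4$ & $(4,2,3,3,-12)$ & 4 & 6 & $\zeta_{\Q(\zeta_8)}/\zeta$\\
$\Csf_2\Lsf_2$ & $x_0^3x_1+x_1^4+x_2^3x_3+x_3^3x_2$ & $(4,2,3,3,-12)$ & 2 & 6 & $\zeta\,\zeta_{\Q(i)}\zeta_{\Q(\zeta_3)}^2$\\
$\Csf_2\Csf_2$ & $x_0^3x_1+x_1^4+x_2^3x_3+x_3^4$ & $(2,1,2,1,-6)$ & 6 & 4 & $\zeta\,\zeta_{\Q(\zeta_3)}^2$\\
$\Csf_3\Fsf_1$ & $x_0^3x_1+x_1^3x_2+x_2^4+x_3^4$ & $(12,8,7,9,-36)$ & 1 & 18 & $\zeta_{\Q(\zeta_8)}/\zeta$\\
$\Csf_4$ & $x_0^3x_1+x_1^3x_2+x_2^3x_3+x_3^4$ & $(9,6,7,5,-27)$ & 1 & 18 & $\zeta\,\zeta_{\Q(\zeta_3)}$\\ \hline
\end{tabular}
\end{table}

In each case $\Gamma$ is cyclic. We have $B_q(0)=1$, so $H_q(0\mid t)$ is the sum attached to the holomorphic form in \cite{DD}. The nonzero $\delta$ are listed in Table~\ref{T:delta}. We took $\kappa=(1,0,-1,0,0)$ for the first two pencils and $\kappa=(0,1,0,0,0)$ for the third.

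\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\caption{The remaining hypergeometric factors}\label{T:delta}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Label & $\delta$ & $\alpha_\delta$ & $\beta_\delta$ & $B_q(\delta)\varepsilon_\delta$ & $e$\\ \hline
$\Csf_2\Fsf_2$ & $\frac12(0,1,0,1,0)$ & $\frac1{12}\{1,5,7,11\}$ & $\frac14\{0,1,2,3\}$ & $q\chi_{1/2}(-1)$ & 2\\
 & $\frac14(0,3,0,1,0)$ & $\frac1{12}\{1,2,5,10\}$ & $\frac18\{0,1,2,5\}$ & $q\chi_{1/4}(-1)$ & 1\\ \hline
$\Csf_2\Lsf_2$ & $\frac12(1,1,1,0,1)$ & $\frac1{24}\{\pm1,\pm5,\pm7,\pm11\}$ & $\frac1{12}\{0,\pm2,\pm3,\pm4,6\}$ & $q\chi_{1/2}(-12\psi)$ & 2\\ \hline
$\Csf_2\Csf_2$ & $\frac12(1,0,1,1,1)$ & $\frac1{12}\{1,5,7,11\}$ & $\frac14\{0,1,2,3\}$ & $q\chi_{1/2}(-6\psi)$ & 2\\
 & $\frac13(0,0,1,2,0)$ & $\frac16\{1,4\}$ & $\frac13\{0,1\}$ & $q$ & 1\\
 & $\frac16(3,0,5,1,3)$ & $\frac1{12}\{5,11\}$ & $\frac16\{0,5\}$ & $q\chi_{1/2}(-6\psi)$ & 1\\ \hline
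\end{tabular}
\end{table}

\begin{remark}
The tables give the Main Theorem of \cite{DD}, now with all Euler factors. Two details for $\Csf_2\Fsf_2$ differ from the printed statement and agree with the computations in its proof. The Dirichlet factor is evaluated at $s-1$, and the argument of the last hypergeometric factor is $t$ rather than $-t$. The entries $1,-1$ appended to $\gamma$ there do not change the sum $F_q$.
\end{remark}

\begin{theorem}\label{T:K3}
For each of the five pencils and every $\psi\in\Q^\times$ with $t\ne1$,
\[
L(X_\psi,s)=L(H(0\mid t),s)\prod_iL(\rho_i,s-1),
\]
where the $\rho_i$ are Artin representations of $\Gal(\Qb/\Q)$ with rational coefficients. Their degrees are as follows.
\[
\begin{array}{c|c|c|c}
\Csf_2\Fsf_2&\Csf_2\Lsf_2&\Csf_2\Csf_2&\Csf_3\Fsf_1\text{ and }\Csf_4\\ \hline
4,4,2,2,1,1,1&4,4,1,1,1,1,1,1,1&2,2,2,2,2,2,1,1,1,1,1&1,1,1
\end{array}
\]
Every $\rho_i$ is automorphic. For $\psi$ outside a thin set, $H(0\mid t)$ and all the $\rho_i$ are absolutely irreducible. For all but finitely many $\psi\in\Q$, the geometric Picard number of $X_\psi$ is $22-r_0$.
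\end{theorem}

\begin{proof}
\emph{Algebraicity.} We first check that all summands other than $H(0\mid t)$ are spanned by divisor classes (compare \cite{Kl}). The group $G$ fixes the holomorphic form, so the summands with $\delta\ne0$ together form a rational Hodge structure of type $(1,1)$. The Hecke summands are the monodromy invariants on the $\psi$-line. By the theorem of the fixed part they form a rational Hodge substructure. If it contained the holomorphic form, its complement would be definite and would have finite monodromy, contrary to Theorem~\ref{T:irred}(c).

By the Lefschetz $(1,1)$ theorem, these summands come from a subspace of the rational N\'eron--Severi group of the geometric generic fibre. The arithmetic fundamental group of the $\psi$-line acts on that $\Q$-vector space through a finite group.

\emph{Splitting.} In the three rows of Table~\ref{T:delta} with $e=2$, we have $K_\delta=\Q$, and $t$ is $(864\psi^6)^{-2}$ or $(4\psi^3)^{-2}$. So Theorem~\ref{T:irred}(a) splits the summand into two representations of $\Gal(\Qb/\Q)$. Each is spanned by $(-1)$-eigenvectors of local monodromies, so each has rational coefficients.

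In the other three rows $K_\delta$ is quadratic. Let $\iota$ be the involution $x_2\leftrightarrow x_3$ for $\Csf_2\Fsf_2$, and $(x_0,x_1)\leftrightarrow(x_2,x_3)$ for $\Csf_2\Csf_2$. For the listed generator $\delta$ of $\Gamma$, the sum $\delta+\iota\delta$ is $\frac34\gamma$ or $\frac16\gamma$ respectively. So $\iota$ inverts the characters of $G$, and it exchanges the summands indexed by $\delta$ and $-\delta$. Its two eigenspaces on their sum are representations of $\Gal(\Qb/\Q)$ with rational coefficients. Over $K_\delta$ each is isomorphic to $H(\delta\mid t)\otimes\varepsilon_\delta$.

The Hecke factors are products of $L$-functions of characters of order at most $2$. This gives the stated degrees. Irreducibility follows from Theorem~\ref{T:irred}(b). By Theorem~\ref{T:irred}(c), $H(0\mid t)$ contributes no divisor classes for all but finitely many $\psi$, which gives the Picard number.

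\emph{Automorphy.} Finite subgroups of $\GL_2(\Q)$ are cyclic or dihedral. So the $\rho_i$ of degree at most $2$ are automorphic, by class field theory and automorphic induction. Ramakrishnan \cite{Ra} proved that a four-dimensional Artin representation with solvable image in ${\rm GO}_4(\mathbb C)$ is automorphic. A rational representation of a finite group is orthogonal, so it remains to show that the $\rho_i$ of degree $4$ have solvable image.

The geometric monodromy group $M$ of such a summand on the $\psi$-line is a finite irreducible reflection group in $\GL_4(\Q)$. It is thus a Weyl group of type $A_4$, $B_4$, $D_4$ or $F_4$. The arithmetic monodromy group is finite and normalizes $M$, so it is an extension of a group of symmetries of the Coxeter diagram by $M$. It is therefore solvable unless $M=W(A_4)=S_5$.

Suppose that $M=S_5$. The group $M$ is the normal closure of the local monodromy of $\cH'_\delta$ at $1$, so it is normalized by the local monodromy $h$ of $\cH'_\delta$ at $\infty$. All automorphisms of $S_5$ are inner, so $h$ is a scalar multiple of an element of $S_5$. Up to sign, the exponents of $h$ are $\frac1{12}\{1,2,5,10\}$ or $\frac1{12}\{1,5,7,11\}$. Two of them differ by $\frac13$, so that element has order $3$ or $6$. Such an element has all three cube roots of unity as eigenvalues. But neither set of exponents contains a coset of $\frac13\Z/\Z$. This contradiction completes the proof.
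\end{proof}

\begin{remark}
In higher dimension the Hecke factors need not be Dirichlet or Dedekind $L$-functions. Take the Calabi--Yau pencil of quintic threefolds with $F_A=x_0^4x_1+x_1^5+x_2^5+x_3^5+x_4^5$. The $v$ with $\mu'(v)>0$ are the twelve vectors $(0,0,v_2,v_3,v_4,0)$ with $v_2,v_3,v_4$ of order $5$ and sum $0$. They contribute $L(H^1(C),s-1)$, where $C$ is the Fermat quintic curve.
\end{remark}

\end{document}
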